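\documentclass[10pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\epi}{\operatorname{epi}}
\newcommand{\norm}[1]{\| #1 \|}

\begin{document}

\title{Polynomial norms and second-order cones}
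\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the size of the blocks needed in a semidefinite description of a polynomial norm is bounded in terms of its degree alone. Up to degree ten, $2\times 2$ blocks suffice: every convex polynomial of degree at most ten, in any number of variables, is second-order cone representable. So is every Schatten norm of even order. Some restriction on the degree is necessary. Using complete homogeneous symmetric polynomials, we construct a polynomial norm on $\R^4$ that has no second-order cone representation, although its unit ball is smooth and strictly convex.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

This paper concerns algebraic certificates for the triangle inequality. Aguilar, Ch\'avez, Garcia, and Vol\v{c}i\v{c} \cite{ACGV} showed that the complete homogeneous symmetric (CHS) polynomials of even degree induce norms on matrices. They pointed out how hard it is to see directly that a polynomial defines a norm, and that general certificates independent of the dimension are lacking.

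We give a sum-of-squares certificate for every polynomial norm and, more generally, for every convex polynomial. The number of squares depends on the polynomial, but the number of terms in each square depends only on its degree. Such a certificate amounts to an exact description by small linear matrix inequalities.

Up to degree ten, two terms are enough. In particular, every convex quartic program is a second-order cone program. This fails in high degree, because of an obstruction located at a single point of vanishing curvature.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Notation}
We write $\M_n(\C)$ for the $n\times n$ complex matrices, $\H_n(\C)$ for the Hermitian ones, and $h_d$ for the sum of all monomials of degree $d$. A convex polynomial $f$ on $\R^n$ has epigraph $\epi f=\{(x,s): s\geq f(x)\}$ and \emph{divergence}
\begin{equation*}
D(x,y)=D_f(x,y)=f(x)-f(y)-\nabla f(y)\cdot(x-y)\geq 0.
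\end{equation*}
A \emph{polynomial norm} of degree $d$ is a norm whose $d$th power is a form. Equivalently, it is the $d$th root of a convex, positive definite form \cite[Thm.~2.1]{AKH}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Block size}
A convex set $K\subseteq\R^n$ has \emph{block size at most $r$} if
\begin{equation*}
K=\{x : \text{$M_1(x,u),\ldots,M_k(x,u)$ are positive semidefinite for some $u\in\R^m$}\},
\end{equation*}
where each $M_i$ is a symmetric matrix of affine functions, of size at most $r\times r$. The least such $r$ is Averkov's semidefinite extension degree \cite{Averkov}. If $r=2$ is possible, then $K$ is \emph{second-order cone (SOC) representable}. We apply these terms to a polynomial through its epigraph and to a norm through its unit ball.

Helton and Nie found semidefinite descriptions when the Hessian is a sum of squares, and when the boundary is smooth and positively curved \cite{HN1,HN2}. Their conjecture that every convex semialgebraic set has such a description was disproved by Scheiderer \cite{Sch18}. The closest predecessor of this paper is Scheiderer's theorem that a compact convex semialgebraic set with Nash-smooth, positively curved boundary is SOC representable \cite{Sch25}. Lower bounds on block size are due to Fawzi \cite{Fawzi}, Averkov \cite{Averkov}, and Saunderson \cite{Saunderson}.

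%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Main results}
For even $d\geq 2$, let
\begin{equation*}
r(d)=\begin{cases} 2 & \text{if $d\leq 10$},\\ \lfloor d/4\rfloor+1 & \text{if $d\geq 12$}.\end{cases}
\end{equation*}

\begin{theorem}\label{Theorem:Main}
Every convex polynomial of degree at most $d$, in any number of variables, has block size at most $r(d)$. In particular, convex polynomials and polynomial norms of degree at most $10$ are SOC representable.
\end{theorem}

For example, every convex quartic satisfies an identity
\begin{equation}\label{eq:Certificate}
D(x,y)=\sum_{i=1}^k\big(a_i(x)b_i(y)-c_i(x)d_i(y)\big)^2
\end{equation}
with semialgebraic functions $a_i,b_i,c_i,d_i$; see Remark \ref{Remark:Certificate}. Three features separate Theorem \ref{Theorem:Main} from the results quoted above.
\begin{enumerate}[leftmargin=*,label=(\alph*)]
\item The Hessian may be singular on a complicated set.
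\item The Hessian need not be a sum of squares; see \cite{AP} for an example.
\item Even when it is a sum of squares, the standard description uses a block of size $\binom{n+d/2}{n}$. The bound $r(d)$ does not involve $n$.
\end{enumerate}

\begin{example}
If $A\in\H_n(\C)$ has eigenvalues $\lambda$ and $z$ is a standard complex Gaussian vector, then $d!\,h_d(\lambda)=\mathbb{E}(z^*Az)^d$. For even $d$, this form has positive definite Hessian at each $A\neq0$, so \cite{Sch25} applies to the CHS norms. It does not apply to the Schatten $4$-norm, since $\tr\diag(1,s)^4=1+s^4$. Theorem \ref{Theorem:Main} does.
\end{example}

One might hope to take $r(d)=2$ for all $d$. This is impossible.

\begin{theorem}\label{Theorem:Counter}
There are a convex polynomial on $\R^3$ and a polynomial norm on $\R^4$ that are not SOC representable.
\end{theorem}

The unit sphere of a polynomial norm is a nonsingular algebraic hypersurface that contains no segment. Thus, the curvature hypothesis in \cite{Sch25} cannot be dropped. The lower bounds of \cite{Averkov,Fawzi,Saunderson} require an abundance of faces of positive dimension, so they say nothing about such a body.

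The classical matrix norms are well behaved in every degree.

\begin{theorem}\label{Theorem:Schatten}
For even $p\geq2$, the Schatten $p$-norm on $\M_n(\C)$ is SOC representable.
\end{theorem}

Theorems \ref{Theorem:Main}, \ref{Theorem:Counter}, and \ref{Theorem:Schatten} are proved in Sections \ref{Section:Main}, \ref{Section:Counter}, and \ref{Section:Schatten}. We do not determine the best block size for $d\geq 12$. This and other questions are collected in Section \ref{Section:Open}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{Theorem:Main}}\label{Section:Main}

A criterion of Scheiderer reduces the theorem to writing $D(x,y)$ as a sum of squares in a tensor product of fields. At its largest scale, $D(x,y)$ is a binary form with few terms. If this form has no zero, it absorbs all smaller terms. Otherwise we adjoin the scale to the ground field, use induction, and lift the resulting squares without increasing their rank.

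%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Tensors over real closed fields}
All real closed fields below contain $\R$. We use Tarski's transfer principle, semialgebraic choice, amalgamation of real closed fields, and compactness of the space of types (the real spectrum with its constructible topology) \cite{BCR}.

Write $a\lesssim b$ if $|a|\leq Cb$ for some real $C$, and $a\ll b$ if $|a|<\epsilon b$ for all real $\epsilon>0$. For $a,b\geq0$, write $a\asymp b$ if $a\lesssim b\lesssim a$. An element $a$ is \emph{bounded} if $a\lesssim1$ and \emph{infinitesimal} if $a\ll1$. A bounded element differs from a real number $\st a$ by an infinitesimal. The letters $C,\epsilon,\eta$ denote positive real numbers.

Let $R,R'$ be real closed extensions of a real closed field $F$. We view $R$ and $R'$ as the left and right factors of $R\otimes_FR'$; primed letters belong to $R'$. The \emph{rank} of a tensor is the least number of simple tensors that sum to it. A \emph{difference} is a tensor $p\otimes1-1\otimes p'$. Fix $r\geq2$ and write
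\begin{equation*}
P\preceq Q\quad\text{if $Q-P$ is a sum of squares of tensors of rank at most $r$.}
\end{equation*}
This relation is preserved under multiplication by $a\otimes a'$ with $a,a'\geq0$.

\begin{lemma}[Thm.~3.10 of \cite{Sch21}]\label{Lemma:Criterion}
A closed convex semialgebraic set $K\subseteq\R^n$ has block size at most $r$ if and only if
\begin{equation*}
1\otimes\ell_0+\sum_i x_i\otimes\ell_i\succeq0\quad\text{in $R\otimes_\R R$}
\end{equation*}
for every real closed field $R$, every $x\in K(R)$, and every affine function $\ell_0+\sum_i\ell_iX_i$ over $R$ that is nonnegative on $K(R)$.
\end{lemma}

An \emph{amalgam} is an $F$-algebra homomorphism from $R\otimes_FR'$ to a real closed field. Let $\BB$ be the ring of finite sums $\sum_j\mu_j\otimes\mu_j'$ with bounded factors. Such a sum has standard part $\sum_j\st\mu_j\st\mu_j'$ in every amalgam. This defines a homomorphism $\st:\BB\to\R$, whose kernel we call $\MM$. Part (a) of the next lemma is due to Scheiderer \cite[Prop.~3.5]{Sch21}.

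\begin{lemma}\label{Lemma:Bounded}
\begin{enumerate}[leftmargin=*,label=\textup{(\alph*)}]
\item If $b\in\BB$ and $\st b>0$, then $b$ is a sum of simple tensors with bounded nonnegative factors.
\item A tensor of rank $k$ that is bounded in every amalgam is a sum of $k$ simple tensors with bounded factors.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The tensor $b-\st b$ is a sum of terms $\mu\otimes\mu'$ with one infinitesimal and one bounded factor. If $\mu\ll1$ and $|\mu'|\leq C$, use
\begin{equation*}
2(\epsilon C+\mu\otimes\mu')=(\epsilon+\mu)\otimes(C+\mu')+(\epsilon-\mu)\otimes(C-\mu').
\end{equation*}

(b) Write the tensor as $\sum_{j=1}^k\alpha_j\otimes\beta_j$. By compactness, there are $C$ and $F$-semialgebraic sets $X,Y\subseteq F^k$ such that $\alpha\in X(R)$, $\beta\in Y(R')$, and $|a\cdot b|\leq C$ on $X\times Y$. Both sets span $F^k$ because the rank is $k$, so $X$ is bounded over $F$. Choose $a_1,\ldots,a_k\in X$ so that $|\det(a_1,\ldots,a_k)|$ is at least half of its supremum. Cramer's rule gives $\alpha=\sum_j\mu_ja_j$ with $|\mu_j|\leq2$. The tensor equals $\sum_j\mu_j\otimes(a_j\cdot\beta)$.
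\end{proof}

Suppose that all real linear combinations of $z_1$ and $z_2$ have rank at most $r$, as happens when both are differences. Part (a), applied to $C\pm b$, yields
\begin{equation}\label{eq:AMGM}
\pm2bz_1z_2\preceq C(\eta z_1^2+\eta^{-1}z_2^2)\qquad\text{if $b\in\BB$ and $|\st b|<C$.}
\end{equation}

The next lemma lets us enlarge the ground field.

\begin{lemma}\label{Lemma:Descent}
Let $K,L\in R\otimes_FR'$, where $L$ is a sum of squares of differences, and let $\widehat F\supseteq F$ be real closed. Suppose that for all $F$-embeddings of $R,R'$ into real closed extensions $\widehat R,\widehat R'$ of $\widehat F$, there is an $\eta$ such that $\eta L\preceq K$ in $\widehat R\otimes_{\widehat F}\widehat R'$, possibly after enlarging $\widehat R$ and $\widehat R'$. Then $\eta L\preceq K$ in $R\otimes_FR'$ for some $\eta$.
\end{lemma}

\begin{proof}
Regard $K$ and $L$ as polynomials in tuples $\alpha$ from $R$ and $\beta$ from $R'$. A \emph{certificate} on a product $X\times Y$ of semialgebraic sets is an identity
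\begin{equation*}
(K-\eta L)(a,b)=\sum_i\Big(\sum_{j=1}^rA_{ij}(a)B_{ij}(b)\Big)^2,\qquad a\in X,\ b\in Y,
\end{equation*}
with semialgebraic $A_{ij},B_{ij}$. An identity of tensors is a consequence of finitely many linear relations, over the ground field, among the left factors and among the right factors. The same holds for an identity between sums of products of functions on $X$ and on $Y$. Hence a certificate with $\alpha\in X(R)$ and $\beta\in Y(R')$ gives $\eta L\preceq K$. Conversely, $\eta L\preceq K$ gives such a certificate: let $X$ and $Y$ be the sets on which the two systems of relations can be solved for the factors of the squares, and choose solutions semialgebraically.

Certificates on $X_1\times Y$ and $X_2\times Y$ merge, by means of indicator functions, into one on $(X_1\cup X_2)\times Y$ with the smaller $\eta$. The same is true on the other side. The types over $\widehat F$ that extend the type of $\alpha$ over $F$ form a compact set, and likewise for $\beta$. The hypothesis and compactness therefore give a certificate over $\widehat F$ on $X\times Y$, where $X$ and $Y$ are defined over $F$, $\alpha\in X(R)$, and $\beta\in Y(R')$. By transfer, the finitely many coefficients that define $A_{ij}$ and $B_{ij}$ can be taken in $F$.
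\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Centers}
Let $f$ be a convex polynomial over a real closed field, and put $f_c(u)=D(c+u,c)$. The following estimates are familiar from the study of convex hypersurfaces of finite type \cite{BNW}.

\begin{lemma}\label{Lemma:Doubling}
If $s$ is bounded, then $f_c(su)\lesssim s^2f_c(u)$. Moreover,
\begin{gather*}
f_c(u_1+u_2)+|\nabla f_c(u_1)\cdot u_2|\lesssim f_c(u_1)+f_c(u_2),\\
D(y,x)\asymp D(x,y)\lesssim D(x,c)+D(y,c).
\end{gather*}
\end{lemma}

\begin{proof}
The polynomial $s\mapsto f_c(su)$ is divisible by $s^2$ and lies between $0$ and $f_c(u)$ on $[0,1]$. By interpolation, its coefficients are $\lesssim f_c(u)$. Next, convexity gives $2f_c(u_1+u_2)\leq f_c(2u_1)+f_c(2u_2)$ and $\pm\nabla f_c(u_1)\cdot u_2\leq f_c(u_1\pm u_2)$. These estimates bound $D(x,y)=D_{f_c}(x-c,y-c)$. The choice $c=x$ gives $D(x,y)\lesssim D(y,x)$.
\end{proof}

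For a divisible ordered abelian group $\Gamma$, the Hahn field $\R(\!(\Gamma)\!)$ consists of the series $\sum r_\gamma T^\gamma$ with well-ordered support. It is real closed. Let $\nu(a)$ denote the least exponent of a nonzero series $a$. Kaplansky's uniqueness theorem for maximal immediate extensions \cite{Kaplansky} implies that every real closed field embeds in a Hahn field, and that every real closed extension of $\R(\!(\Gamma)\!)$ embeds over it in $\R(\!(\Gamma_1)\!)$ for some $\Gamma_1\supseteq\Gamma$.

\begin{lemma}\label{Lemma:Center}
Let $F=\R(\!(\Gamma)\!)\subseteq R=\R(\!(\Gamma_1)\!)$, and let $f$ be defined over $F$.
\begin{enumerate}[leftmargin=*,label=\textup{(\alph*)}]
\item Each $u\in R^n$ has an expansion $u=\sum_{i=0}^k\xi_ie_i$, where $e_i\in F^n$, $\xi_0=1$, and the $\nu(\xi_i)$ are distinct modulo $\Gamma$.
\item For every such expansion and every $c\in F^n$, we have $f_c(\xi_ie_i)\lesssim f_c(u)$.
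\item If $t\in R$ and $\nu(t)\notin\Gamma$, there is a derivation $\partial$ of $R$ such that $\partial F=0$, $\partial t=t$, and $\partial a\lesssim|a|$ for all $a\in R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Extracting the part of a series that lies in a given coset of $\Gamma$ is an $F$-linear map onto a line. Suppose that $\xi_0,\ldots,\xi_l$ have been chosen. A nonzero $F$-linear combination of them has its least exponent in one of their $l+1$ cosets. Hence we can subtract such a combination from a coordinate of $u$ so as to remove its parts in these cosets. If the remainder is nonzero, call it $\xi_{l+1}$. Continue through the coordinates.

(b) Choose an additive map $\ell:\Gamma_1/\Gamma\to\R$ that separates the $\nu(\xi_i)$. The rule $T^\gamma\mapsto\exp(\ell(\gamma))T^\gamma$ defines an $F$-automorphism $\sigma$ of $R$, and $f_c(\sigma^mu)=\sigma^mf_c(u)\asymp f_c(u)$. The standard part of $[\sigma^m\xi_i/\xi_i]_{m,i=0}^k$ is an invertible Vandermonde matrix. Thus, $\xi_ie_i$ is a combination of $u,\sigma u,\ldots,\sigma^ku$ with bounded coefficients, and Lemma \ref{Lemma:Doubling} applies.

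(c) Choose $\ell$ with $\ell(\nu(t))=1$, let $\partial_0T^\gamma=\ell(\gamma)T^\gamma$, and put $\partial=(t/\partial_0t)\partial_0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Quasi-homogeneous polynomials}
The number $r(d)$ comes from the sparse Positivstellensatz of Averkov and Scheiderer \cite{AS}. We recall its proof.

\begin{lemma}\label{Lemma:Sparse}
A real polynomial in $\sigma$ with at most $2r$ terms that is nonnegative on $[0,\infty)$ is a sum of polynomials $\sigma^iq(\sigma)^2$ with $\deg q<r$.
\end{lemma}

\begin{proof}
It suffices to treat an extreme ray of the cone of nonnegative polynomials with a given support. If its generator has $m$ terms, then it has $m-1$ positive zeros $\sigma_j$, counted with multiplicity. Indeed, Descartes' rule forbids more, and with fewer we could add and subtract another polynomial with the same zeros. The generator is therefore a multiple of a confluent generalized Vandermonde determinant, that is, of $\prod_j(\sigma-\sigma_j)$ times a Schur polynomial in $\sigma,\sigma_1,\ldots,\sigma_{m-1}$. Schur polynomials have nonnegative coefficients. The product is a square of even degree $m-1\leq2r-2$.
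\end{proof}

For $w\in\Q^k$ and $Z\in\R^k$, write $\tau^wZ=(\tau^{w_1}Z_1,\ldots,\tau^{w_k}Z_k)$. In the next lemma, $\tau$ and $\tau'$ are positive variables. We later substitute positive elements of $R$ and $R'$, so that a sum of $r$ monomials with rational exponents becomes a tensor of rank at most $r$.

\begin{lemma}\label{Lemma:Profile}
Let $w_i=2/j_i$, where $j_i\in\{2,4,\ldots,d\}$, and let $g$ be a real convex polynomial with $g(\tau^wZ)=\tau^2g(Z)$. Suppose that $r\geq r(d)$, or that the $j_i$ take at most two values. If $g(X),g(Y)>0$, then
\begin{equation*}
\phi(\tau,\tau')=D_g(\tau^wX,\tau'^wY)
\end{equation*}
satisfies one of the following for some $\eta$:
\begin{enumerate}[leftmargin=*,label=\textup{(\alph*)}]
\item $\phi\succeq\eta(\tau^2+\tau'^2)$;
\item $\phi(1,\lambda)=0$ and $\phi\succeq\eta(\lambda\tau-\tau')^2$ for some real $\lambda>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
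We first separate variables. Let $U$ consist of the variables with $j_i=j$ and let $W$ consist of the others. Suppose that $j=2$, or that $d\leq10$ and $j\in\{6,10\}$. Each monomial $Z^\alpha$ of $g$ satisfies $\sum_i\alpha_i/j_i=1$, so its degree in $U$ is $0$, $j/2$, or $j$. Accordingly,
\begin{equation*}
g=g_0(W)+g_1(U,W)+g_2(U).
\end{equation*}
If $j=2$, the Hessian in $W$ is positive semidefinite and affine in $U$, so it does not depend on $U$. Every monomial of $g_1$ has degree at least two in $W$, so $g_1=0$. If $j\in\{6,10\}$, the Hessian of $g_1$ in $U$ is odd in $U$ and of lower order than that of $g_2$. Again $g_1=0$.

Thus, $g$ is a sum of polynomials in disjoint sets of variables, each involving at most $2r-2$ different weights. For $d\geq12$ the groups are $\{2\}$ and $\{4,6,\ldots,d\}$. For $d\leq10$ they are $\{2\}$, $\{6\}$, $\{10\}$, and $\{4,8\}$. The powers of $\tau$ in $\phi$ are among $0$, $2$, and the $w_i$. Hence $\phi$ is a sum of nonnegative forms with at most $2r$ terms each, and Lemma \ref{Lemma:Sparse} applies to them with $\sigma=(\tau/\tau')^{1/N}$ for a suitable $N$.

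Consider one summand, which we again call $g$ and $\phi$. If $g(X)$ or $g(Y)$ is zero, then $\phi$ is a nonnegative multiple of $\tau'^2$ or $\tau^2$, because $g$ is constant in the direction of any of its zeros. Otherwise both extreme coefficients of $\phi$ are positive. If $\phi$ has no zero with $\tau,\tau'>0$, Lemma \ref{Lemma:Sparse} gives $\phi\succeq\eta(\tau^2+\tau'^2)$.

If $\phi$ has such a zero, rescale $\tau'$ so that $\phi(1,1)=0$. Then $\nabla g(X)=\nabla g(Y)\neq0$. Since $\nabla g(\tau^wX)=\tau^{2-w}\nabla g(X)$, the function $\phi(\tau,1)$ has no other zero. Differentiating the same identity shows that $(w_iX_i)_i$ is not in the kernel of $\nabla^2g(X)$, so the zero at $\tau=1$ is exactly double. For a weight $w_i$ of this summand, put
\begin{equation*}
\psi=w_i\tau^2+(2-w_i)\tau'^2-2\tau^{w_i}\tau'^{2-w_i}.
\end{equation*}
Then $\phi\geq\eta\psi$ for small $\eta$, so $\phi\succeq\eta\psi$ by Lemma \ref{Lemma:Sparse}. At $\tau'=1$, both $\psi/(\sigma-1)^2$ and $(\tau-1)^2/(\sigma-1)^2$ are polynomials of degree $2N-2$ all of whose coefficients are positive. Hence $\psi\succeq\eta(\tau-\tau')^2$ for small $\eta$.

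Each summand therefore dominates a form $\alpha\tau^2+\beta\tau'^2$ or $(\alpha\tau-\beta\tau')^2$, with $\alpha,\beta\geq0$, that has the same zeros in the closed quadrant. Add these forms.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Adjoining a scale}\label{Subsection:Scale}
Let $t\in R$ and $t'\in R'$ be positive elements that define the same cut of $F$, and suppose that $t\asymp a$ for no $a\in F$. Let $E$ be the real closure of $F(t)$ in $R$. We embed $E$ in $R'$ by $t\mapsto t'$, and denote the quotient map $R\otimes_FR'\to R\otimes_ER'$ by a bar. Put
\begin{equation*}
\delta=t-t',\qquad \Delta e=e\otimes1-1\otimes e\quad(e\in E),\qquad
\MM_2=\sum_{s\in\Q\cap[0,2]}t^st'^{2-s}\MM.
\end{equation*}
Let $\partial$ be a derivation as in Lemma \ref{Lemma:Center}(c), acting on the left factor of each tensor. It maps bounded elements to infinitesimals, since $\partial a=\partial(a-\st a)$.

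A tensor $P$ is \emph{flat} if $\overline P=\overline{\partial P}=0$. Flat tensors form an ideal. A tensor $P$ is \emph{negligible} if $\pm P\preceq\epsilon\delta^2$ for every $\epsilon$. By Lemma \ref{Lemma:Bounded}(a), the negligible tensors form a $\BB$-module that contains $\delta^2\MM$.

\begin{lemma}\label{Lemma:Taylor}
Every flat element of $\MM_2$ is negligible.
\end{lemma}

\begin{proof}
\textsc{Monomials}. Let $\rho=t'/t$, and let $\psi$ be a real linear combination of rational powers of $\rho$ that vanishes to second order at $\rho=1$. We claim that
\begin{enumerate}[leftmargin=*,label=(\roman*)]
\item $bt^2\psi$ is negligible if $b\in\MM$ and the exponents of $\psi$ lie in $[0,2]$;
\item $et^2\psi$ is negligible if $e=ct^a\ll1$, where $c\in F$ and $a\in\Q$, and the exponents of $\psi$ lie between $\min(0,a)$ and $2+\max(0,a)$.
\end{enumerate}
Let $\sigma=\rho^{1/N}$, where $N$ clears all denominators. Then $\psi$ is a combination of terms $(1-\sigma)^2\sigma^k$. Since $\delta^2=t^2(1-\sigma)^2(1+\cdots+\sigma^{N-1})^2$, we have
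\begin{equation*}
0\preceq t^2(1-\sigma)^2\sigma^k\preceq\delta^2\qquad\text{for $0\leq k\leq2N-2$.}
\end{equation*}
This proves (i). For (ii), note also that $e\sigma^l\in\MM$ when $l$ lies between $0$ and $Na$, because $e\rho^{a\theta}=\pm|e|^{1-\theta}\otimes|e|^\theta$.

\medskip\noindent\textsc{Algebraic functions}. We next show that for each infinitesimal $e\in E$,
\begin{equation}\label{eq:Good}
\Delta(te)^2\quad\text{and}\quad\Theta(e)=tt'\Delta e-\tfrac12(t^2-t'^2)\partial e\quad\text{are negligible.}
\end{equation}
For $e=ct^a$, this follows from (ii). The identities
\begin{equation}\label{eq:Leibniz}
t\Delta e=\Delta(te)-(1\otimes e)\delta,\qquad t'\Delta e=\Delta(te)-(e\otimes1)\delta,
\end{equation}
together with \eqref{eq:AMGM}, show that if $\Delta(te_1)^2$ and $\Delta(te_2)^2$ are negligible, then so are
\begin{equation}\label{eq:Products}
(t^2-t'^2)\Delta e_1\qquad\text{and}\qquad tt'\Delta e_1\Delta e_2.
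\end{equation}

The field $F(t^{\Q})$ has residue field $\R$ and divisible value group, so $E$ is its henselization \cite{EP}. Its bounded elements are quotients of sums of bounded monomials, with denominator of standard part $1$. Thus, the bounded elements of $E$ arise from bounded monomials through ring operations, inversion of units, and Hensel's lemma. Consequently, it suffices to prove \eqref{eq:Good} for an infinitesimal $e_0$ that satisfies
\begin{equation*}
\Phi(e_0,e_1,\ldots,e_m)=0,\qquad\Phi\in\R[X_0,\ldots,X_m],\qquad\Phi_0(0)=1,
\end{equation*}
where $\Phi_j$ is the derivative in $X_j$ and $e_1,\ldots,e_m$ are infinitesimals for which \eqref{eq:Good} holds.

Subtract the left and right copies of this equation to get $\sum_jb_j\Delta e_j=0$, where $b_j\in\BB$ and $\st b_0=1$. By \eqref{eq:Leibniz}, the differences $z_j=\Delta(te_j)$ satisfy $\sum_jb_jz_j\in\delta\MM$. Multiply by $z_0$ and use \eqref{eq:AMGM}:
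\begin{equation*}
\tfrac12z_0^2\preceq b_0z_0^2\preceq\tfrac14z_0^2+C\sum_{j\geq1}z_j^2+\epsilon\delta^2.
\end{equation*}
Hence $z_0^2$ is negligible. Now evaluate the $\Phi_j$ at the left copy of $(e_0,\ldots,e_m)$. Taylor's formula gives $\sum_j\Phi_j\Delta e_j\in\sum_{i,j}\BB\,\Delta e_i\Delta e_j$, and the chain rule gives $\sum_j\Phi_j\,\partial e_j=0$. By \eqref{eq:Products}, $\sum_j\Phi_j\Theta(e_j)$ is negligible. Since $\Phi_0$ is a unit of $\BB$, so is $\Theta(e_0)$.

\medskip\noindent\textsc{The general case}. If $b\in\BB$ and $\overline b=0$, then
\begin{equation}\label{eq:Kernel}
b=\sum_ib_i\Delta e_i\qquad\text{with $b_i\in\BB$ and infinitesimal $e_i\in E$.}
\end{equation}
Indeed, the rings $O_R,O_{R'}$ of bounded elements are torsion-free over the valuation ring $O_E$. They are therefore flat modules, and $O_R\otimes_{O_E}O_{R'}$ injects into $R\otimes_ER'$.

Write $\equiv$ for equality modulo tensors that are both flat and negligible. For $b\in\MM$ and $0\leq s\leq 2$, claim (i) gives
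\begin{equation*}
bt^st'^{2-s}\equiv btt'+\tfrac12(s-1)b(t^2-t'^2).
\end{equation*}
Thus, a flat $P\in\MM_2$ satisfies $P\equiv tt'b+(t^2-t'^2)\tilde b$ with $b,\tilde b\in\BB$. Since $\overline P=0$, we have $\overline b=0$. Each $\Theta(e)$ is flat, so \eqref{eq:Good} and \eqref{eq:Kernel} give $P\equiv(t^2-t'^2)\hat b$ with $\hat b\in\BB$. Since $\overline{\partial P}=0$, the image of $\hat b$ vanishes too. Now \eqref{eq:Kernel} and \eqref{eq:Products} show that $P$ is negligible.
\end{proof}

A \emph{weight} is a simple tensor with bounded positive factors. A tensor $v\in t\MM+t'\MM$ is \emph{flexible} if $v+\kappa\delta$ has rank at most $r$ for every real $\kappa$. The next lemma is the reason that the rank does not grow with the dimension.

\begin{lemma}\label{Lemma:Lift}
Let $u\in R\otimes_ER'$ have rank at most $r$, and suppose that $u/t$ is infinitesimal in every amalgam. Then $u^2$ is a sum of terms $\overline{\omega v^2}$, with $\omega$ a weight and $v$ flexible.
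\end{lemma}

\begin{proof}
Assume that $u\neq0$. Lemma \ref{Lemma:Bounded}(b) gives $u=t\sum_j\mu_j\otimes\mu_j'$, with at most $r$ terms and bounded nonzero factors. Choose indices $k,l$ such that $\mu_j\lesssim|\mu_k|$ and $\mu_j'\lesssim|\mu_l'|$ for all $j$. Then
\begin{equation*}
u=t(\mu_k\otimes\mu_l')z,\qquad z=\sum_j\zeta_j\otimes\zeta_j',\qquad\zeta_k=\zeta_l'=1,
\end{equation*}
and the $\zeta_j,\zeta_j'$ are bounded.

If $\st z\neq0$, then $\mu_k$ or $\mu_l'$ is infinitesimal. Apply Lemma \ref{Lemma:Bounded}(a) to $z^2$ and take $v=t\mu_k\otimes1$ or $v=1\otimes t'\mu_l'$, respectively.

If $\st z=0$, we may assume that $k\neq l$. Indeed, if $k=l$, then some other term $\zeta_j\otimes\zeta_j'$ has nonzero standard part, and we can replace $l$ by $j$. Put $\omega=\mu_k^2\otimes\mu_l'^2$ and
\begin{equation*}
v=t\zeta_l\otimes1+1\otimes t'\zeta_k'+(\st\zeta_k')\delta+\sum_{j\neq k,l}t\zeta_j\otimes\zeta_j'.
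\end{equation*}
Then $\overline v=tz$ and $v\in t\MM+t'\MM$. Multiples of $\delta$ are absorbed by the first two terms, so $v$ is flexible.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Conclusion}
A convex polynomial that is affine on a line is affine, with the same slope, on all parallel lines. After subtracting a linear function and discarding such directions, we may assume that $f$ is strictly convex. Let $r=r(d)$.

Let $x\in R^n$ and $y\in R'^n$, and regard $D(x,y)$ as an element of $R\otimes_FR'$. Call $e\in F^n$ \emph{admissible} if there are $c_0\in F^n$ and $0<\lambda\in F$ such that
\begin{equation*}
D(x,c_0)\lesssim\lambda^2,\qquad D(y,c_0)\lesssim\lambda^2,\qquad f_{c_0}(\lambda e)\lesssim\lambda^2.
\end{equation*}
Let $q_e$ denote the difference $(\nabla f(x)-\nabla f(y))\cdot e$.

\begin{proposition}\label{Proposition:Induction}
For each finite set $A$ of admissible vectors, there is an $\eta$ such that
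\begin{equation*}
\eta\sum_{e\in A}q_e^2\preceq D(x,y).
\end{equation*}
\end{proposition}

\begin{proof}
We use induction on the transcendence degree of $F(x)$ over $F$. Enlarging $F$ does not increase it, so by Lemma \ref{Lemma:Descent} we may assume that $F=\R(\!(\Gamma)\!)$ and that $R,R'$ are Hahn fields over $F$.

\medskip\noindent\textsc{Centering}. Expand $x=c+\sum_{i\geq1}\xi_ie_i$ as in Lemma \ref{Lemma:Center}(a). Part (b) of that lemma gives $D(c,c_0)\lesssim D(x,c_0)$ for all $c_0\in F^n$. Replace $f,x,y$ by $f_c,x-c,y-c$, which changes neither $D(x,y)$ nor $q_e$. Put $h=f(x)$ and $h'=f(y)$.

Let $e\in A$, with its $\lambda$. Lemma \ref{Lemma:Doubling} gives $h,h',f(\lambda e)\lesssim\lambda^2$. It then gives $f(\sqrt h\,e)\lesssim h$ and $f(\sqrt{h'}\,e)\lesssim h'$, and finally
\begin{equation}\label{eq:Gradient}
\nabla f(x)\cdot e\lesssim\sqrt h,\qquad\nabla f(y)\cdot e\lesssim\sqrt{h'}.
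\end{equation}
If $h\neq0$, then $h\asymp\max_if(\xi_ie_i)$. Each nonzero $f(\xi_ie_i)$ is a polynomial in $\xi_i$ without constant term, and its terms have distinct least exponents. Hence $\nu(h)\notin\Gamma$, so every positive $a\in F$ satisfies $a\ll h$ or $h\ll a$.

\medskip\noindent\textsc{Different scales}. If $h=h'=0$, then $x=y=0$ and all the tensors vanish. Suppose that exactly one of $h,h'$ is zero, or that $h\ll a\lesssim h'$ or $h'\lesssim a\ll h$ for some $a\in F$. Then one of $h,h'$, call it $H$, is infinitely larger than the other in every amalgam. Lemma \ref{Lemma:Doubling} and \eqref{eq:Gradient} give $D(x,y)\asymp H$ and $q_e^2\lesssim H$ in every amalgam. For small $\eta$, Lemma \ref{Lemma:Bounded} applies to $(D(x,y)-\eta\sum q_e^2)/H$ and proves the claim. This covers transcendence degree zero, where $h=0$.

\medskip\noindent\textsc{The leading form}. In the remaining case, all $\tau\asymp\sqrt h$ in $R$ and all $\tau'\asymp\sqrt{h'}$ in $R'$ define the same cut of $F$. Expand $y$ by Lemma \ref{Lemma:Center}(a) too, and let $e_1,\ldots,e_k$ list the nonzero vectors from both expansions.

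Write $f(se_i)=\sum_{j=2}^da_{ij}s^j$. Among the nonzero coefficients, choose $j=j_i$ so that $s=(h/|a_{ij}|)^{1/j}$ is least. At this $s$, the $j$th term has absolute value $h$ and the others are $\ll h$, because $\nu(h)\notin\Gamma$. Since $f(\pm se_i)\geq0$, the integer $j_i$ is even and $a_{ij_i}>0$. Put
\begin{equation*}
w_i=2/j_i,\qquad E_i(\tau)=(\tau^2/a_{ij_i})^{1/j_i}e_i,\qquad
f^\tau(Z)=\tau^{-2}f\Big(\sum_iZ_iE_i(\tau)\Big).
\end{equation*}
Then $f(E_i(\tau))\asymp\tau^2$. Lemmas \ref{Lemma:Doubling} and \ref{Lemma:Center}(b) show that
\begin{equation*}
x=\sum_iX_iE_i(\tau)\qquad\text{and}\qquad y=\sum_iY_iE_i(\tau')
\end{equation*}
with bounded $X_i,Y_i$. They also show that $f^\tau$ is bounded at real points, so its coefficients are bounded. The coefficient of $Z^\alpha$ lies in $\tau^{w\cdot\alpha-2}F$, so it is infinitesimal unless $w\cdot\alpha=2$. Hence $g=\st f^\tau=\st f^{\tau'}$ is a real convex polynomial as in Lemma \ref{Lemma:Profile}. It is positive at $X^0=\st X$ and $Y^0=\st Y$. Now
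\begin{align}
D(x,y)&=\tau^2f^\tau(X)+\tau'^2\big(Y\cdot\nabla f^{\tau'}(Y)-f^{\tau'}(Y)\big)
-\sum_i\tau^{w_i}\tau'^{2-w_i}X_i\otimes\nabla_if^{\tau'}(Y)\nonumber\\
&\in\phi(\tau,\tau')+\sum_{0\leq s\leq2}\tau^s\tau'^{2-s}\MM,\label{eq:Leading}
\end{align}
where $\phi(\tau,\tau')=D_g(\tau^wX^0,\tau'^wY^0)$.

Suppose that Lemma \ref{Lemma:Profile}(a) holds. Since $\tau^s\tau'^{2-s}\preceq\tau^2+\tau'^2$, the error in \eqref{eq:Leading} is $\succeq-\epsilon(\tau^2+\tau'^2)$ for every $\epsilon$. Also $q_e^2\preceq C(\tau^2+\tau'^2)$ by \eqref{eq:Gradient}. The claim follows.

\medskip\noindent\textsc{The choice of scale}. Suppose that Lemma \ref{Lemma:Profile}(b) holds, and rescale $\tau'$ so that $\phi(1,1)=0$. Then $\nabla g(X^0)=\nabla g(Y^0)$. Put $V(\tau)=\sum_iw_iX_i^0E_i(\tau)$. For bounded $s$ with $\st s=s_0>0$,
\begin{equation*}
\st\frac{\nabla f(x)\cdot V(s\tau)-2g(X^0)(s\tau)^2}{\tau^2}=-s_0\,\frac{d}{ds_0}\phi(s_0,1).
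\end{equation*}
The same formula holds with $y,\tau'$ in place of $x,\tau$. The right side has a simple zero at $s_0=1$. By the intermediate value theorem, there are $t\in R$ and $t'\in R'$ with $\st(t/\tau)=\st(t'/\tau')=1$ and
\begin{equation}\label{eq:Orthogonal}
\nabla f(x)\cdot V(t)=2g(X^0)t^2,\qquad\nabla f(y)\cdot V(t')=2g(X^0)t'^2.
\end{equation}
Take $\tau=t$ and $\tau'=t'$ from now on; this does not change $X^0$, $Y^0$, or $\phi$. We are in the setting of Subsection \ref{Subsection:Scale}, and $\phi(t,t')\succeq\eta_0\delta^2$ for some real $\eta_0>0$.

\medskip\noindent\textsc{The inductive step}. By \eqref{eq:Orthogonal}, $t$ is algebraic over $F(x)$. Since $t\notin F$, the transcendence degree drops when $F$ is replaced by $E$. The vectors in $A$ and the vectors $E_i(t)/t$ are admissible over $E$; for the latter take $c_0=0$ and $\lambda=t$. Let $A_1$ be the set of all of them. The inductive hypothesis gives
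\begin{equation*}
\overline{D(x,y)}=\eta\sum_{e\in A_1}q_e^2+\sum_ju_j^2\qquad\text{in $R\otimes_ER'$,}
\end{equation*}
where each $u_j$ has rank at most $r$. By \eqref{eq:Leading}, each $q_e/t$ and $u_j/t$ is infinitesimal in every amalgam. Moreover, $q_e=t(\mu\otimes1-1\otimes\mu')$ with bounded $\mu,\mu'$. Their standard parts agree, and subtracting this common value lifts $q_e$ to a flexible difference $v_e$. For $e\in A$, the original $q_e\in R\otimes_FR'$ differs from $v_e$ by a real multiple of $\delta$. Together with Lemma \ref{Lemma:Lift}, this produces weights $\omega_l$ and flexible $v_l$, including each $v_e$ with weight $\eta$, such that
\begin{equation*}
P=D(x,y)-\phi(t,t')-\sum_l\omega_lv_l^2\in\MM_2\qquad\text{and}\qquad\overline P=0.
\end{equation*}

We compute $\overline{\partial P}$. First, $\partial D(x,y)=(\nabla f(x)-\nabla f(y))\cdot\partial x$, and
\begin{equation*}
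\partial x=V(t)+\sum_i\zeta_iE_i(t),\qquad\zeta_i=\partial X_i+w_i(X_i-X_i^0)\ll1.
\end{equation*}
By \eqref{eq:Orthogonal}, the contribution of $V(t)$ vanishes in $R\otimes_ER'$. The remaining terms are $t\zeta_i\overline{v_e}$ with $e=E_i(t)/t$. Second, $\phi(t,t')$ is flat. Third, $\partial\omega_l\in\omega_l\BB$, so $\partial(\omega_lv_l^2)\in\omega_lv_l(t\MM+t'\MM)$. Therefore,
\begin{equation*}
\overline{\partial P}=t\sum_l\overline{b_l\omega_lv_l}\qquad\text{for some $b_l\in\MM$.}
\end{equation*}
Since $\partial\delta=t$, the tensor $P-\delta\sum_lb_l\omega_lv_l$ is a flat element of $\MM_2$. It is negligible by Lemma \ref{Lemma:Taylor}. Since $v_l$ is flexible, \eqref{eq:AMGM} gives $\pm b_l\delta v_l\preceq\epsilon(\delta^2+v_l^2)$. Hence, with $C$ independent of $\epsilon$,
\begin{equation*}
D(x,y)\succeq(\eta_0-C\epsilon)\delta^2+(1-\epsilon)\sum_l\omega_lv_l^2.
\end{equation*}
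Finally, $q_e^2\preceq C(\delta^2+v_e^2)$ for $e\in A$. Taking $\epsilon$ small completes the induction.
\end{proof}

A strictly convex polynomial grows superlinearly on every ray, so each of its affine minorants lies below a tangent. Thus, each tensor in Lemma \ref{Lemma:Criterion} for $K=\epi f$ has the form
\begin{equation*}
(1\otimes a')\big(D(x,y)+b\otimes1\big)+1\otimes c',\qquad a',b,c'\geq0.
\end{equation*}
Proposition \ref{Proposition:Induction}, with $F=\R$ and $A$ empty, shows that it is $\succeq0$. Hence $\epi f$ has block size at most $r(d)$. The unit ball of a polynomial norm is an affine slice of such an epigraph. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Remarks}

\begin{remark}\label{Remark:Certificate}
Proposition \ref{Proposition:Induction} applies to every pair of types over $\R$. The merging argument of Lemma \ref{Lemma:Descent} therefore gives a single certificate on $\R^n\times\R^n$. For $d\leq10$, this is \eqref{eq:Certificate}.
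\end{remark}

\begin{remark}
Absorbing infinitesimal errors into squares of differences is Scheiderer's method \cite{Sch21,Sch25}. Under positive curvature one scale is enough and no induction is needed. Quasi-homogeneous principal parts of convex functions go back to Schulz \cite{Schulz}. Bodirsky, Kummer, and Thom \cite{BKT} used real closed fields and sums of squares with fractional exponents to obstruct semidefinite descriptions.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{Theorem:Counter}}\label{Section:Counter}

For $x=(a,b,c)\in\R^3$, write $\tau\circ x=(\tau a,\tau^3b,\tau^6c)$. A polynomial $g$ has \emph{weight} $N$ if $g(\tau\circ x)=\tau^Ng(x)$. For $0<\lambda<1$, put
\begin{equation*}
x_\lambda=(\lambda a,\lambda^3b,\lambda^3c).
\end{equation*}
We show that an SOC representation forces $g(x_\lambda)\leq g(x)$, and then construct a convex $g$ for which this fails.

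%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{An obstruction}

\begin{lemma}\label{Lemma:Obstruction}
Let $f$ be a convex polynomial on $\R^3$ that is the sum of a constant, a polynomial $g$ of weight $N\geq3$, and monomials of higher weight. If $f$ is SOC representable, then $g(x_\lambda)\leq\lambda^3g(x)$ for all $x\in\R^3$ and $0<\lambda<1$.
\end{lemma}

\begin{proof}
Let $y=x_\lambda$. Apply Lemma \ref{Lemma:Criterion} over the field of real Puiseux series, and write $\tau,\tau'$ for the variable in the two factors. Then $D_f(\tau\circ x,\tau'\circ y)=\sum_iu_i^2$, where each $u_i$ is a series in $\tau,\tau'$ whose coefficient matrix has rank at most two.

The part of $u_i$ of lowest total degree has at most two monomials, since three would give a triangular $3\times3$ submatrix with nonzero diagonal. The lowest parts of the squares cannot cancel. Comparing terms of degree $N$ and setting $\tau'=1$ shows that
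\begin{equation*}
\tau^Ng(x)-g(y)-\nabla g(y)\cdot(\tau\circ x-y)
\end{equation*}
is a sum of squares of binomials in rational powers of $\tau$. The function $k\mapsto\lambda^{\min(k,3)}$ is log-convex, so the linear functional $\tau^k\mapsto\lambda^{\min(k,3)}$ is nonnegative on each such square. It sends the displayed expression to $\lambda^3g(x)-g(y)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{A region free of complex zeros}
Begin with
\begin{equation*}
q(b,c)=(b^4+c^2)^2-b^6c,
\end{equation*}
which has weight $24$. With $A=b^4+c^2$, the inequality $2b^2|c|\leq A$ gives $q\geq A^2/2$ and
\begin{equation*}
\nabla^2q\geq\begin{bmatrix}24b^2A-30b^4c&-6b^5\\-6b^5&4A\end{bmatrix}
\geq\begin{bmatrix}9b^2A&-6b^5\\-6b^5&4A\end{bmatrix}\geq0.
\end{equation*}
At a point of $\{q\leq1\}$ where $|b|$ is largest, $4c(b^4+c^2)=b^6$. This determines $c$, and $c>0$. Rescale $b$ and $c$ in the definition of $q$ so that $|b|\leq1$ on $\{q\leq1\}$, with equality only at $(\pm1,1)$.

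The polynomial $p=(a^6+b^2)^4+(a^{12}+c^2)^2$ is convex, positive definite, and of weight $24$. It satisfies
\begin{equation}\label{eq:HessianP}
\nabla^2p\geq\diag(a^{22},a^{18},a^{12}).
\end{equation}
For small $\gamma,\epsilon>0$, put $Q=q+\epsilon p$ and
\begin{equation*}
\pi(x)=2-4\gamma-(3-5\gamma)a+b-\gamma c-\epsilon p(x),\qquad P_x(\tau)=\pi(\tau\circ x).
\end{equation*}
Define
\begin{equation*}
B=\{x: Q(x)\leq1\text{ and }P_x\geq0\text{ on }[-1,1]\}.
\end{equation*}
This compact set lies in a ball that does not depend on $\gamma$ or $\epsilon$, since $P_x(\pm1)\geq0$ bounds $a$.

\begin{lemma}\label{Lemma:Zeros}
Let $\gamma$ be small, and let $\epsilon$ be small in terms of $\gamma$. If $x\in B$, then $P_x$ has at most one zero in the closed unit disk. Such a zero is simple, $a\neq0$, and the zero is the sign of $a$.
\end{lemma}

\begin{proof}
Let $U_k=\sin k\theta/\sin\theta$, extended by continuity. Maximize $bU_2-\gamma cU_5$ over all real $\theta$ and all $(b,c)$ with $q(b,c)\leq1$. As $\gamma\to0$, the maximizers approach points with $|b|=c=1$ and $\sin\theta=0$, where $cU_5=5$. For small $\gamma$, the maximum is therefore at most $2-\frac92\gamma$.

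For $\tau=\varrho e^{i\theta}$ with $0<\varrho\leq1$,
\begin{equation*}
\operatorname{Im}\frac{P_x(\tau)}{\tau}=-\frac{\sin\theta}{\varrho}\Big[2-4\gamma-b\varrho^3U_2+\gamma c\varrho^6U_5+\epsilon p(x)\varrho^{24}U_{23}\Big].
\end{equation*}
Since $q(b\varrho^3,c\varrho^6)\leq1$, the bracket is at least $\gamma/2-23\epsilon p(x)$, which is positive for small $\epsilon$. Hence $P_x$ has no nonreal zero in the disk. For real $\tau$, the bracket equals $P_x(\tau)-\tau P_x'(\tau)$, so the real zeros are simple. Since $P_x\geq0$ on $[-1,1]$, they can only be $\pm1$. If $P_x(\pm1)=0$, then $\pm(3-5\gamma)a\geq1-O(\gamma+\epsilon)>0$.
\end{proof}

We now fix the parameters. Let $X=(1,1,1)$, and let $\gamma<1/15$ be as in Lemma \ref{Lemma:Zeros}. For $\epsilon=0$,
\begin{equation*}
P_X(\tau)=\gamma(1-\tau)+(1-\tau)^2\big(2+\tau-\gamma(5+4\tau+3\tau^2+2\tau^3+\tau^4)\big)
\end{equation*}
is positive on $[-1,1)$. On the other hand,
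\begin{equation*}
\pi(X_\lambda)=2-4\gamma-(3-5\gamma)\lambda+(1-\gamma)\lambda^3
\end{equation*}
vanishes at $\lambda=1$ with derivative $2\gamma$. It is thus negative for some $\lambda\in(0,1)$. Fix this $\lambda$, let $z=s\circ X$ with $s$ slightly less than $1$, and then take $\epsilon>0$ small. We obtain
\begin{equation}\label{eq:Witness}
Q(z)<1,\qquad P_z>0\text{ on }[-1,1],\qquad z_\lambda\notin B.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{CHS polynomials of the zeros}
Define $H_j$ by
\begin{equation*}
\frac{1}{P_x(\tau)}=\sum_{j=0}^\infty H_j(x)\tau^j.
\end{equation*}
Up to the factor $(2-4\gamma)^{-1}$, this is $h_j$ evaluated at the reciprocals of the zeros of $P_x$. It is a polynomial in $x$ of weight $j$. For $j$ divisible by $24$, put
\begin{equation*}
g_j=Q^{1+j/24}+a^{24}H_j,
\end{equation*}
which has weight $j+24$.

\begin{lemma}\label{Lemma:Convex}
For large $j$, the polynomial $g_j$ is convex and positive definite, and $g_j(z_\lambda)>g_j(z)$.
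\end{lemma}

\begin{proof}
Let $S$ be the compact set of $x\in B$ with $Q(x)=1$ or $P_x(1)P_x(-1)=0$. If $x\neq0$ and $\tau>0$ is largest with $\tau\circ x\in B$, then $\tau\circ x\in S$ by Lemma \ref{Lemma:Zeros}. For the first two assertions, it therefore suffices to show that each $x_0\in S$ has a neighborhood in $S$ on which $g_j>0$ and $\nabla^2g_j\geq0$ for all large $j$.

Suppose that $P_{x_0}$ has no zero in the closed disk. By Cauchy's estimates, there is a $\kappa<1$ such that $H_j$ and its first two derivatives are $O(\kappa^j)$ near $x_0$. Thus, $\nabla^2(a^{24}H_j)=O(a^{22}\kappa^j)$. Nearby points of $S$ satisfy $Q=1$, so there $\nabla^2Q^{1+j/24}\geq\epsilon\nabla^2p\geq\eta a^{22}I$ by \eqref{eq:HessianP}. Hence $\nabla^2g_j\geq0$ for large $j$, and $g_j=1+O(\kappa^j)$.

Otherwise, by the symmetry $x\mapsto(-1)\circ x$, we may assume that $P_{x_0}(1)=0$. Then $a>0$ near $x_0$, and $P_x$ has a simple zero $e^{-u(x)}$ that depends smoothly on $x$, with $u(x_0)=0$. Since $P_{x_0}'(1)<0$, the residue theorem gives
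\begin{equation*}
a^{24}H_j=e^{ju+v}+O(\kappa^j),
\end{equation*}
where $v$ is smooth, $\kappa<1$, and the error bound includes two derivatives. Moreover, $u$ is $-\pi$ times a positive smooth function, and $-\nabla^2\pi=\epsilon\nabla^2p$ is positive definite at $x_0$. Hence $\nabla^2u(x_0)$ is positive definite on $\nabla u(x_0)^\perp$. Choose $C$ so that $\nabla^2u+C\nabla u\nabla u^T$ is positive definite near $x_0$. For large $j$,
\begin{equation*}
e^{-ju-v}\nabla^2e^{ju+v}=j\nabla^2u+\nabla^2v+\nabla(ju+v)\nabla(ju+v)^T
\geq j\nabla^2u+\tfrac12j^2\nabla u\nabla u^T-O(1)\geq I.
\end{equation*}
Shrink the neighborhood so that $e^u>\sqrt\kappa$. Then $a^{24}H_j$ is positive and has positive definite Hessian there for large $j$. Adding the convex polynomial $Q^{1+j/24}$ preserves both properties.

In both cases, $g_j(x_0)$ stays bounded away from zero as $j\to\infty$. By \eqref{eq:Witness}, $z_\lambda=\tau\circ x_0$ for some $x_0\in S$ and $\tau>1$, so $g_j(z_\lambda)\to\infty$. In contrast, $Q(z)<1$ and $P_z$ has no zero in the closed disk, so $g_j(z)\to0$.
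\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Conclusion}
Fix a large $j$ and let $g=g_j$. By Lemmas \ref{Lemma:Obstruction} and \ref{Lemma:Convex}, $g$ is a convex polynomial on $\R^3$ that is not SOC representable.

To obtain a norm, let $G=g^2$ and let $N$ be its weight, so that $\deg G\leq N$. For an even $m\geq2N+2$ and $\Lambda>0$, consider the positive definite form
\begin{equation*}
\Psi(s,x)=s^m\big(1+G(x/s)\big)+\Lambda|x|^m
\end{equation*}
on $\R\times\R^3$, where $|x|$ is the Euclidean norm. We claim that $\Psi$ is convex if $m$ and then $\Lambda$ are large. By homogeneity and continuity, it suffices to examine the Hessian at $s=1$.

Where $G<1$, we have
\begin{equation*}
\nabla G\nabla G^T=4G\,\nabla g\nabla g^T\leq2G\,\nabla^2G\leq(1+G)\nabla^2G,
\end{equation*}
so $(1+G)^{1/m}$ is convex there. The first summand of $\Psi$ is the $m$th power of the perspective of this function, so its Hessian is positive semidefinite.

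Where $G\geq1$, the norm $|x|$ is bounded away from zero. Let $L=x\cdot\nabla$. The polynomials $LG$ and $L^2G$ have weight $N$, so their absolute values are at most $CG$. Hence, for large $m$,
\begin{equation*}
\Psi_{ss}(1,x)=m(m-1)(1+G)-(2m-1)LG+L^2G\geq1.
\end{equation*}
All second derivatives of the first summand of $\Psi$ are $O(|x|^N)$. The Schur complement of $\Psi_{ss}$ in the Hessian is thus at least $(\Lambda m|x|^{m-2}-O(|x|^{2N}))I$, which is positive semidefinite for large $\Lambda$.

Therefore, $\norm{\cdot}=\Psi^{1/m}$ is a polynomial norm. Suppose that its unit ball were SOC representable. Homogenizing this description of a compact set would represent the epigraph of $\norm{\cdot}$. Since the $m$th power is SOC representable \cite{BTN}, so would be $\Psi$ and its restriction
\begin{equation*}
\Psi(1,x)=1+G(x)+\Lambda|x|^m.
\end{equation*}
The monomials of $|x|^m$ have weight at least $m>N$. Lemma \ref{Lemma:Obstruction} would then give $G(z_\lambda)\leq G(z)$, contrary to Lemma \ref{Lemma:Convex}. \qed

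%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{Theorem:Schatten}}\label{Section:Schatten}

Since
\begin{equation*}
2\norm{A}_p^p=\tr\begin{bmatrix}0&A\\A^*&0\end{bmatrix}^p,
\end{equation*}
it suffices to treat $f(A)=\tr A^p$ on $\H_n(\C)$, with $p\geq4$. The value of $r$ entered the proof of Theorem \ref{Theorem:Main} only through Lemma \ref{Lemma:Profile}. We may thus take $r=2$ if the exponents $j_i$ in the proof of Proposition \ref{Proposition:Induction} always belong to $\{2,p\}$.

Write $\tr(A+sZ)^p=\sum_ja_js^j$, and assume by unitary invariance that $A=\diag(\lambda_1,\ldots,\lambda_n)$. For $j\geq1$, expanding the power gives
\begin{equation*}
a_j=\frac pj\sum_{k_1,\ldots,k_j}h_{p-j}(\lambda_{k_1},\ldots,\lambda_{k_j})\,Z_{k_1k_2}Z_{k_2k_3}\cdots Z_{k_jk_1}.
\end{equation*}
Hunter's theorem \cite{Hunter} says that $h_{p-2}$ is positive definite. Hence
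\begin{equation*}
a_2\geq\eta\sum_{k,l}\lambda_k^{p-2}|Z_{kl}|^2\qquad\text{and}\qquad a_p\geq\norm{Z}^p,
\end{equation*}
where $\norm{Z}$ is the operator norm. Let $2<j<p$. In a given term of $a_j$, let $k$ be the index with $|\lambda_k|$ largest, and let $l,m$ be its cyclic neighbors. Up to a constant factor, the term is bounded by
\begin{equation*}
|\lambda_k|^{p-j}\norm{Z}^{j-2}|Z_{lk}Z_{km}|\leq\big(\lambda_k^{p-2}+\norm{Z}^{p-2}\big)\big(|Z_{lk}|^2+|Z_{km}|^2\big).
\end{equation*}
Replacing $Z$ by $sZ$, we conclude that
\begin{equation*}
|a_js^j|\leq C(a_2s^2+a_ps^p),
\end{equation*}
where $C$ depends only on $n$ and $p$. This inequality transfers to every real closed field. A term with $2<j<p$ is therefore never infinitely larger than all the others, so $j_i\in\{2,p\}$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Open Questions and Remarks}\label{Section:Open}

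\begin{problem}
For large $d$, the greatest block size of a convex polynomial of degree at most $d$ lies between $3$ and $\lfloor d/4\rfloor+1$. Is it bounded as $d\to\infty$?
\end{problem}

\begin{problem}
What is the least degree of a convex polynomial that is not SOC representable? It is at least $12$. We have not estimated the degree of the example in Section \ref{Section:Counter}.
\end{problem}

\begin{problem}
How many second-order cones does a convex quartic in $n$ variables require? Our proof uses compactness and gives no explicit bound.
\end{problem}

\begin{problem}
Is every polynomial norm on $\H_n(\C)$ that is invariant under unitary similarity SOC representable?
\end{problem}

\begin{remark}
A trace polynomial that defines a norm in every dimension, such as those in \cite{ACGV}, has a certificate in each dimension by Remark \ref{Remark:Certificate}. The number of terms in each square is independent of the dimension. We do not claim that one certificate serves all dimensions at once.
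\end{remark}

\begin{thebibliography}{99}

\bibitem{ACGV}
K.~Aguilar, \'A.~Ch\'avez, S.~R. Garcia, and J.~Vol\v{c}i\v{c}, \emph{Norms on complex matrices induced by complete homogeneous symmetric polynomials}, Bull. Lond. Math. Soc. \textbf{54} (2022).

\bibitem{AKH}
A.~A. Ahmadi, E.~de~Klerk, and G.~Hall, \emph{Polynomial norms}, SIAM J. Optim. \textbf{29} (2019).

\bibitem{AP}
A.~A. Ahmadi and P.~A. Parrilo, \emph{A convex polynomial that is not sos-convex}, Math. Program. \textbf{135} (2012).

\bibitem{Averkov}
G.~Averkov, \emph{Optimal size of linear matrix inequalities in semidefinite approaches to polynomial optimization}, SIAM J. Appl. Algebra Geom. \textbf{3} (2019).

\bibitem{AS}
G.~Averkov and C.~Scheiderer, \emph{Convex hulls of monomial curves, and a sparse Positivstellensatz}, Math. Program. \textbf{209} (2025).

\bibitem{BTN}
A.~Ben-Tal and A.~Nemirovski, \emph{Lectures on modern convex optimization}, SIAM, Philadelphia, 2001.

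\bibitem{BCR}
J.~Bochnak, M.~Coste, and M.-F. Roy, \emph{Real algebraic geometry}, Springer, Berlin, 1998.

\bibitem{BKT}
M.~Bodirsky, M.~Kummer, and A.~Thom, \emph{Spectrahedral shadows and completely positive maps on real closed fields}, arXiv:2206.06312.

\bibitem{BNW}
J.~Bruna, A.~Nagel, and S.~Wainger, \emph{Convex hypersurfaces and Fourier transforms}, Ann. of Math. (2) \textbf{127} (1988).

\bibitem{EP}
A.~J. Engler and A.~Prestel, \emph{Valued fields}, Springer, Berlin, 2005.

\bibitem{Fawzi}
H.~Fawzi, \emph{On representing the positive semidefinite cone using the second-order cone}, Math. Program. \textbf{175} (2019).

\bibitem{HN1}
J.~W. Helton and J.~Nie, \emph{Sufficient and necessary conditions for semidefinite representability of convex hulls and sets}, SIAM J. Optim. \textbf{20} (2009).

\bibitem{HN2}
J.~W. Helton and J.~Nie, \emph{Semidefinite representation of convex sets}, Math. Program. \textbf{122} (2010).

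\bibitem{Hunter}
D.~B. Hunter, \emph{The positive-definiteness of the complete symmetric functions of even order}, Math. Proc. Cambridge Philos. Soc. \textbf{82} (1977).

\bibitem{Kaplansky}
I.~Kaplansky, \emph{Maximal fields with valuations}, Duke Math. J. \textbf{9} (1942).

\bibitem{Saunderson}
J.~Saunderson, \emph{Limitations on the expressive power of convex cones without long chains of faces}, SIAM J. Optim. \textbf{30} (2020).

\bibitem{Sch18}
C.~Scheiderer, \emph{Spectrahedral shadows}, SIAM J. Appl. Algebra Geom. \textbf{2} (2018).

\bibitem{Sch21}
C.~Scheiderer, \emph{Second-order cone representation for convex sets in the plane}, SIAM J. Appl. Algebra Geom. \textbf{5} (2021); arXiv:2004.04196.

\bibitem{Sch25}
C.~Scheiderer, \emph{Smooth hyperbolicity cones are second-order cone representable}, arXiv:2509.17121.

\bibitem{Schulz}
H.~Schulz, \emph{Convex hypersurfaces of finite type and the asymptotics of their Fourier transforms}, Indiana Univ. Math. J. \textbf{40} (1991).

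\end{thebibliography}

\end{document}
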